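\documentclass[twoside,10pt,a4paper]{amsart}

\usepackage{amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\HH}{H\! H}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\smatrix}[1]{\left(\begin{smallmatrix} #1\end{smallmatrix}\right)}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weights and secondary multiplication in Tate cohomology]
{Weights and secondary multiplication\\ in Tate cohomology of certain $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, Benson, Krause and Schwede defined a class
$\gamma_G\in\HH^{3,-1}\hat H^*(G)$ which decides whether a graded
$\hat H^*(G)$-module is a direct summand of some $\hat H^*(G,M)$. Langer proved
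that for an abelian $p$-group this class vanishes exactly when the rank is not $2$
and there is no direct factor of order $3$, and that in the other cases a module
detects it.

We give a short proof of this theorem. The vanishing is forced by the multigrading
of the group algebra, and the non-vanishing needs neither explicit chain homotopies
nor Massey products. We also reprove Langer's theorem on the quaternion group of
order $8$.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite group and let $\hat H^*(G)$ be its Tate cohomology algebra over
a field $k$. The graded $\hat H^*(G)$-modules isomorphic to $\hat H^*(G,M)$ for a
$kG$-module $M$ are called \emph{realisable}. Benson, Krause and Schwede showed
that their direct summands are governed by a single Hochschild class.

\begin{theorem}[\cite{bks}]\label{bkstheorem}
Let $\gamma_G\in\HH^{3,-1}\hat H^*(G)$ be the class described in
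\S\ref{canonical}. A graded $\hat H^*(G)$-module $X$ is a direct summand of a
realisable module if and only if $\gamma_G$ lies in the kernel of the natural linear
map $\HH^{3,-1}\hat H^*(G)\to\Ext^{3,-1}_{\hat H^*(G)}(X,X)$.
\end{theorem}

The cyclic $p$-groups and the Klein four group are treated in \cite[\S7]{bks}.
Langer \cite{langer} settled the case of all abelian $p$-groups, and our main purpose
is to give a simpler proof of his result.

\begin{theorem}[Langer]\label{maintheorem}
Let $k$ have characteristic $p>0$, and let $G=\prod_{i=1}^r\Z/q_i\Z$, where
$r\geq1$ and the $q_i>1$ are powers of $p$.
\begin{itemize}
\item[(a)] If $r\neq2$ and no $q_i$ equals $3$, then $\gamma_G=0$, and every graded
$\hat H^*(G)$-module is a direct summand of a realisable one.
\item[(b)] If $r=2$ or some $q_i$ equals $3$, then $\gamma_G\neq0$, and some graded
$\hat H^*(G)$-module is not a direct summand of a realisable one.
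\end{itemize}
\end{theorem}

The proof in \cite{langer} is the only earlier one known to us. For (a), it builds
chain maps representing generators in positive and negative degrees, finds the
relations among them, and proves a lifting theorem which keeps all the homotopies
inside the augmentation ideal. For (b), it evaluates two triple Massey products.

We avoid these steps. The algebra $kG$ is $\Z^r$-graded, so a cocycle representing
$\gamma_G$ can be chosen to preserve this grading. Under the hypotheses of (a), a
congruence modulo $r-1$ shows that such a cocycle is zero. We do not even need to
know the products in $\hat H^*(G)$. Part (b) comes down to two elementary facts.
A monomial of degree at least $3$ in two variables is divisible by the square of
one of them, and a unipotent Jordan block of size $4$ does not have order $3$.
The second argument also applies to the quaternion group (Theorem~\ref{quattheorem}).

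Several ingredients have a history. Benson and Greenlees \cite{bg} use an internal
grading to determine the higher products on the ordinary cohomology of groups with
cyclic Sylow subgroups. We apply their idea with one grading for each cyclic factor,
and in both halves of Tate cohomology. Proposition~\ref{unipotent} is modelled on
Dwyer's description of Massey products by unipotent representations \cite{dwyer}.
The operators in \S\ref{ranktwo} are a special case of those of Gulliksen and
Eisenbud \cite{eisenbud}, and their use there is in the spirit of Benson and Carlson
\cite{bc}. The resolution in \S\ref{resolution} and the modules which detect
$\gamma_G$ are those of \cite{langer}, but no result of that paper is assumed.

The rest of this section fixes notation. In \S\ref{quatsection} we prove a criterion
for non-realisability and apply it to $Q_8$. In \S\ref{abeliansection} we prove
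Theorem~\ref{maintheorem}; from \S\ref{quatsection} this needs only
Proposition~\ref{unipotent}.

\subsection{Notations and conventions}
Modules are right modules, and $\otimes$ is taken over $k$. We write
$\Lambda=\hat H^*(G)$, and $|x|$ for the cohomological degree of $x$.

We use the standard properties of Tate cohomology (see \cite{carlson}). The algebra
$\Lambda$ is graded commutative. In positive degrees, Tate cohomology and its
products agree with ordinary cohomology. The connecting map of an extension is, up
to sign, left multiplication by the class of the extension. Replacing $M$ by a
syzygy or a cosyzygy shifts the $\Lambda$-module $\hat H^*(G,M)$ up or down by one
degree.

We identify $\Lambda^1=\Ext^1_{kG}(k,k)$ with $\Hom(G,k)$. A homomorphism $a$
corresponds to the module of row vectors on which $g$ acts by
$\smatrix{1&a(g)\\0&1}$.

\subsection{The canonical element $\gamma$}\label{canonical}
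We recall the construction from \cite{bks}. Take a complete projective resolution
$(\hat P,\partial)$ of $k$, with augmentation $\epsilon:\hat P_0\to k$. Its
endomorphisms form a differential graded algebra $A$, with
\[ A^n=\prod_{j\in\Z}\Hom_{kG}(\hat P_{j+n},\hat P_j),\qquad
   df=\partial f-(-1)^{|f|}f\partial, \]
and $[f]\mapsto[\epsilon f_0]$ is an isomorphism of algebras $H^*A\cong\Lambda$.
Let $f_1:\Lambda\to A$ be a linear map of degree $0$ sending each class to a
representing cocycle. Let $f_2:\Lambda\otimes\Lambda\to A$ be a linear map of degree
$-1$ with $df_2(a,b)=f_1(ab)-f_1(a)f_1(b)$. Then
\begin{equation}\label{mdef}
 m(a,b,c)=\bigl[f_2(a,b)f_1(c)-f_2(a,bc)+f_2(ab,c)-(-1)^{|a|}f_1(a)f_2(b,c)\bigr]
\end{equation}
defines a Hochschild cocycle $m:\Lambda^{\otimes3}\to\Lambda$ of degree $-1$. Its
class is $\gamma_G$, for every choice of $\hat P$, $f_1$ and $f_2$.

\section{The quaternion group $Q_8$}\label{quatsection}
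Let $Q_8=\langle I,J,K\mid I^2=J^2=K^2,\ IJ=K\rangle$, and let $k$ have
characteristic $2$. Let $x,y\in\Hom(Q_8,k)$ be given by $x(I)=y(J)=1$ and
$x(J)=y(I)=0$. The only relation in the cohomology ring that we need is
$x^2+xy+y^2=0$; see \cite[IV, Lemma 2.10]{am}.

\begin{theorem}[Langer]\label{quattheorem}
For $G=Q_8$, the cokernel of
\[ \smatrix{y&x+y\\x&y}:\Lambda[-1]\oplus\Lambda[-1]\longrightarrow
   \Lambda\oplus\Lambda \]
is not a direct summand of a realisable module. Hence $\gamma_{Q_8}\neq0$.
\end{theorem}

In \cite{langer} this is proved with explicit chain homotopies and a matric Massey
product. Those homotopies also yield a complete table of the cocycle $m$ (see also
\cite{langer2}), which we neither need nor recover.

\subsection{Unipotent representations}
The following holds for every finite group $G$ and every field $k$.

\begin{proposition}\label{unipotent}
Let $a,b\in\Lambda^1$ satisfy $ab=0$. If $X=\Lambda/a\Lambda$ is a direct summand of
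a realisable module, then $G$ has a representation of the form
\[ \rho(g)=\begin{pmatrix}1&a(g)&s(g)&*\\0&1&b(g)&t(g)\\0&0&1&a(g)\\0&0&0&1
   \end{pmatrix} \]
for some functions $s,t:G\to k$.
\end{proposition}

\begin{proof}
Let $0\to k\xrightarrow{\iota}V_2\xrightarrow{\pi}k\to0$ be an extension with class
$a$. Its long exact sequence gives an exact sequence of $\Lambda$-modules
\begin{equation}\label{ses}
 0\longrightarrow X\xrightarrow{\ \iota_*\ }\hat H^*(G,V_2)\xrightarrow{\ \pi_*\ }
 \{\lambda\in\Lambda\mid a\lambda=0\}\longrightarrow0 .
\end{equation}
Suppose that $X\subseteq\hat H^*(G,M)$, with a $\Lambda$-linear retraction $\tau$.
Represent the generator $[1]\in X^0$ by a $kG$-linear map $f:k\to M$. Since
$[1]a=0$, the pushout of our extension along $f$ splits, so $f=\tilde f\iota$ for
some $\tilde f:V_2\to M$. The map $\tau\tilde f_*\iota_*$ fixes $[1]$, so it is the
identity of $X$. Thus \eqref{ses} splits.

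Let $\tilde b\in H^1(G,V_2)$ be the image of $b$ under a $\Lambda$-linear section of
$\pi_*$. Then $\tilde ba=0$, because $ba=-ab=0$. Choose an extension
$0\to V_2\to V_3\to k\to0$ with class $\tilde b$. Its connecting map sends $a$ to
$\pm\tilde ba=0$, so $a$ lifts to a class in $H^1(G,V_3)$. Let
$0\to V_3\to V_4\to k\to0$ be an extension with this class.

The flag $V_4\supset V_3\supset V_2\supset k\supset0$ has trivial one-dimensional
quotients. By construction, the extensions $V_4/V_2$, $V_3/k$ and $V_2$ have classes
$a$, $b$ and $a$. Lifting $1$ from each of the four quotients gives a basis of $V_4$
in which $G$ acts as stated.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem~\ref{quattheorem}]
Suppose that the cokernel is a direct summand of a realisable module. Tate cohomology
commutes with extension of the ground field, so we may assume that $k$ contains a
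root $\omega$ of $\omega^2+\omega+1=0$. Put $a=y+\omega x$ and $b=y+\omega^2x$, so
that $ab=0$.

Adding the second row of the matrix to the first gives
$y\smatrix{1&0\\0&1}+x\smatrix{1&1\\1&0}$, and $\smatrix{1&1\\1&0}$ has the distinct
eigenvalues $\omega,\omega^2$. The cokernel is therefore isomorphic to
$\Lambda/a\Lambda\oplus\Lambda/b\Lambda$, and Proposition~\ref{unipotent} provides a
representation $\rho$.

Put $\sigma=s+t$. At $I,J,K$ the homomorphism $a$ takes the values
$\omega,1,\omega^2$, and $b$ takes the values $\omega^2,1,\omega$. Adding the $(1,3)$
and $(2,4)$ entries of the equation $\rho(K)=\rho(I)\rho(J)$, we find
\[ \sigma(I)+\sigma(J)+\sigma(K)=a(I)b(J)+b(I)a(J)=\omega+\omega^2=1 . \]
On the other hand, the $(1,4)$ entry of $\rho(g)^2$ is $a(g)\sigma(g)$. As
$I^2=J^2=K^2$, it has the same value $c$ for $g=I,J,K$. Hence
\[ \sigma(I)+\sigma(J)+\sigma(K)=c\,(\omega^{-1}+1+\omega^{-2})=0, \]
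a contradiction. The last assertion follows from Theorem~\ref{bkstheorem}.
\end{proof}

\begin{remark}
The classes $a$ and $b$ appear in \cite[\S2]{langer}, where it is remarked that the
Massey product $\langle a,b,a\rangle$ does not contain zero. See also
\cite[\S5]{baker}.
\end{remark}

\section{Abelian $p$-groups}\label{abeliansection}
From now on, $k$ and $G$ are as in Theorem~\ref{maintheorem}. If $g_i$ generates the
$i$-th factor of $G$ and $z_i=g_i-1$, then
\[ kG=L=k[z_1,\dots,z_r]/(z_1^{q_1},\dots,z_r^{q_r}). \]
We grade $L$ by $\Z^r$, giving $z_i$ the $i$-th unit vector $\varepsilon^i$ as its
\emph{weight}. The word ``degree'' is kept for the (co)homological grading.

\subsection{Projective resolution and weights}\label{resolution}
Define functions $w_i:\Z\to\Z$ by
\[ w_i(2j)=q_ij,\qquad w_i(2j+1)=q_ij+1\qquad(j\in\Z). \]
For $\alpha\in\Z^r$ put $w(\alpha)=(w_1(\alpha_1),\dots,w_r(\alpha_r))$ and
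$\Sigma\alpha=\alpha_1+\dots+\alpha_r$.

\begin{proposition}\label{resprop}
There is a minimal complete resolution $\hat P$ of $k$ by finitely generated
$\Z^r$-graded free $L$-modules, whose differential and augmentation preserve weights.
It has a basis $e_\alpha$, indexed by $\alpha\in\Z_{\geq0}^r\cup\Z_{<0}^r$, such that
$e_\alpha$ has weight $w(\alpha)$ and
\begin{equation}\label{congruence}
 |e_\alpha|\in\Sigma\alpha+(r-1)\Z .
\end{equation}
\end{proposition}

\begin{proof}
Over $L_i=k[z_i]/(z_i^{q_i})$, the module $k$ has the $2$-periodic resolution
\[ L_i\xleftarrow{\ z_i\ }L_i\xleftarrow{\ z_i^{q_i-1}\ }L_i\xleftarrow{\ z_i\ }
   \cdots. \]
Its differential preserves weights if the generator in degree $n$ has weight
$w_i(n)$. The tensor product $P$ of these $r$ complexes resolves $k$ over $L$. It has
a basis $e_\alpha$, $\alpha\in\Z^r_{\geq0}$, with $e_\alpha$ of degree $\Sigma\alpha$
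and weight $w(\alpha)$.

Since $L$ is self-injective, $\Hom_L(P,L)$ is an injective resolution of
$\Hom_L(k,L)\cong kN$, where $N=\prod_iz_i^{q_i-1}$. Let $e_\alpha^*$ be the dual
basis. Splicing the two complexes by $e_0\mapsto Ne_0^*$ gives $\hat P$. It is
minimal, because all entries of its differential lie in $(z_1,\dots,z_r)$.

The differential preserves weights if we give $e_\alpha^*$ the weight
$-w(\alpha)-(q_1-1,\dots,q_r-1)$. This equals $w(\beta)$ for $\beta_i=-1-\alpha_i$,
since $w_i(-1-n)=-w_i(n)-(q_i-1)$ for all $n$. We rename $e_\alpha^*$ as $e_\beta$.
Its degree is $-1-\Sigma\alpha=\Sigma\beta+r-1$.
\end{proof}

By minimality, $\Lambda=\Hom_L(\hat P,k)$. It has the $k$-basis $\xi_\alpha$ dual to
the $e_\alpha$, where $\xi_\alpha$ has degree $|e_\alpha|$ and weight $-w(\alpha)$.

\subsection{Computation of $m$}
\begin{proposition}\label{homogeneous}
The maps $f_1$ and $f_2$ can be chosen so that $m$ preserves weights.
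\end{proposition}

\begin{proof}
A map between two of the modules $\hat P_j$ is a finite sum of maps which are
homogeneous for the weight. So each $f\in A^n$ has a component $f^\mu\in A^n$ of
every weight $\mu\in\Z^r$, and $(df)^\mu=d(f^\mu)$. Weights add under composition,
and $f\mapsto\epsilon f_0$ preserves them.

Take a cocycle representing $\xi_\alpha$. Its component of weight $-w(\alpha)$ is
again a cocycle representing $\xi_\alpha$, and we let $f_1(\xi_\alpha)$ be this
component. The coboundary
$f_1(\xi_\alpha\xi_\beta)-f_1(\xi_\alpha)f_1(\xi_\beta)$ is then homogeneous of weight
$\mu=-w(\alpha)-w(\beta)$. Write it as $dh$ and put
$f_2(\xi_\alpha,\xi_\beta)=h^\mu$. Now every term of \eqref{mdef} preserves weights.
\end{proof}

\begin{theorem}\label{vanishing}
If $r\neq2$ and no $q_i$ equals $3$, then this cocycle $m$ is zero.
\end{theorem}

\begin{proof}
Suppose that $\xi_\delta$ has a non-zero coefficient in
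$m(\xi_\alpha,\xi_\beta,\xi_\eta)$. Comparing weights gives
\[ w_i(\delta_i)=w_i(\alpha_i)+w_i(\beta_i)+w_i(\eta_i)\qquad\text{for all $i$.} \]
We claim that $\delta_i=\alpha_i+\beta_i+\eta_i$. If $q_i=2$, then $w_i$ is the
identity and there is nothing to prove. If $q_i\geq4$, write each integer $n$ as
$2n'+n''$ with $n''\in\{0,1\}$. The equation becomes
\[ q_i\delta_i'+\delta_i''
   =q_i(\alpha_i'+\beta_i'+\eta_i')+(\alpha_i''+\beta_i''+\eta_i''). \]
Both remainders lie between $0$ and $3<q_i$. Hence the quotients agree and the
remainders agree, which proves the claim.

Thus $\delta=\alpha+\beta+\eta$. As $m$ has degree $-1$, \eqref{congruence} gives
\[ -1=|\xi_\delta|-|\xi_\alpha|-|\xi_\beta|-|\xi_\eta|\in(r-1)\Z . \]
This forces $r=2$, contrary to the hypothesis.
\end{proof}

\subsection{The case $r=2$}\label{ranktwo}
Let $r=2$, and let $P$ be the ordinary resolution from the proof of
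Proposition~\ref{resprop}. For $i=1,2$, the periodicity of its $i$-th tensor factor
gives a chain map $\bar v_i$ which sends $e_\alpha$ to $e_{\alpha-2\varepsilon^i}$,
or to $0$ if $\alpha_i<2$. Let $v_i\in\Lambda^2$ be its class.

\begin{proposition}\label{divisible}
Let $X$ be a direct summand of a realisable module. If $x\in X$ is homogeneous and
$xv_2=0$, then $x\in Xv_1$.
\end{proposition}

\begin{proof}
The property passes to direct summands, so let $X=\hat H^*(G,M)$. By dimension
shifting we may assume that $|x|=3$. We can then work in the ordinary cochain complex
$(\Hom_L(P,M),d)$. Identify it with the graded vector space $M\otimes k[t_1,t_2]$ by
$c\mapsto\sum_\alpha c(e_\alpha)t_1^{\alpha_1}t_2^{\alpha_2}$. Precomposition with
$\bar v_i$ becomes multiplication by $t_i^2$. This operator therefore commutes with
$d$ and induces multiplication by $v_i$.

Let $c$ be a cocycle representing $x$. Then $ct_2^2=db$ for some $b$ of degree $4$.
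Every monomial of degree $4$ is divisible by $t_1^2$ or $t_2^2$, so
$b=b_1t_1^2+b_2t_2^2$ for some cochains $b_1,b_2$. Hence
\[ (c-db_2)\,t_2^2=(db_1)\,t_1^2 . \]
It follows that $c-db_2=c't_1^2$ for some $c'$ of degree $1$. Applying $d$ gives
$(dc')t_1^2=0$. So $c'$ is a cocycle, and $x=[c']v_1$.
\end{proof}

\begin{theorem}\label{ranktwotheorem}
If $r=2$, then $\Lambda/v_2\Lambda$ is not a direct summand of a realisable module.
\end{theorem}

\begin{proof}
Otherwise Proposition~\ref{divisible}, applied to the generator, gives
$1=av_1+v_2b$ with $a,b\in\Lambda^{-2}$. Since $\Lambda^0=k$, one of the two summands
is a non-zero scalar, so $v_1$ or $v_2$ is invertible. This is impossible, because
$\dim\Lambda^0=1$ and $\dim\Lambda^2=3$.
\end{proof}

\subsection{Proof of the main theorem}
One case remains, in which $r$ is arbitrary.

\begin{theorem}\label{threetheorem}
Suppose that $q_i=3$, and let $u\in\Hom(G,k)$ send $g_i$ to $1$ and the other $g_j$
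to $0$. Then $\Lambda/u\Lambda$ is not a direct summand of a realisable module.
\end{theorem}

\begin{proof}
Here $p=3$, so $u^2=0$ by graded commutativity. If the statement were false,
Proposition~\ref{unipotent} with $a=b=u$ would give a representation $\rho$ for which
$(\rho(g_i)-1)^3$ has $(1,4)$ entry $u(g_i)^3=1$. But $(g_i-1)^3=g_i^3-1=0$ in $kG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
In case (a), Theorem~\ref{vanishing} gives $\gamma_G=0$, and the statement about
modules follows from Theorem~\ref{bkstheorem}. In case (b),
Theorem~\ref{ranktwotheorem} or Theorem~\ref{threetheorem} provides a module which is
not a direct summand of a realisable one, so $\gamma_G\neq0$ by
Theorem~\ref{bkstheorem}.
\end{proof}

\end{document}
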